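\documentclass[]{article}
\usepackage{amssymb, amsmath}
\title{A short proof that virtual solvability and virtual torsion-freeness are not quasi-isometry invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\z}{\mathbb Z}

\begin{document}
\maketitle

A finitely generated group quasi-isometric to a virtually nilpotent group is itself virtually nilpotent \cite{Gro}. Dyubina \cite{Dy} showed that the analogous statements fail for virtually solvable groups and for virtually torsion-free groups, even under bi-Lipschitz equivalence. This note gives a short proof of her theorem. The geometric part is division with remainder, and the algebraic part is one commutator identity, which settles both properties at once.

The argument in \cite{Dy} rests on a general bi-Lipschitz lemma for wreath products, derived from a formula for word length. The recent account \cite[Section 2]{Ge} also goes through a distance formula. We need neither the formula nor the general lemma. We place the two groups on the same set, so that one Cayley graph lies between the other and its square. The shortest other proof known to me uses the lamp groups $\z/60$ and $A_5$ for solvability, as in \cite{Dy}, and the folklore pair $\z$ and $D_\infty$ for torsion. It needs two pairs of groups and two different finite-index arguments, where we use one of each.

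The gain is one of economy, and over that last proof it is modest. The groups below and Remark 1 are Dyubina's. Comparing wreath products edge by edge is standard (see \cite[Section 2]{Ge} and \cite[Section 5]{Du}). The commutator identity is the one behind Gruenberg's theorem on residually finite wreath products \cite{Gru}. No result of these papers is assumed.

In a Cayley graph we join $x$ to $xs$ for each generator $s$, and $d_G$ denotes the resulting word metric on $G$.

\medskip\noindent{\bf Definition.}
For a group $L$, the {\it wreath product} $L\wr\z$ consists of the pairs $(f,n)$, where $f:\z\to L$ is finitely supported and $n\in\z$, with the product
$$
(f,n)(g,k)=\bigl(i\mapsto f(i)g(i-n),\ n+k\bigr).
$$
(In \cite{Dy} the two factors are written in the opposite order.) Put $t=(e,1)$, and identify $L$ with the subgroup of pairs $(f,0)$ with $f$ supported at $0$.

Right multiplication by $t$ replaces $n$ with $n+1$, and right multiplication by $s\in L$ replaces the single value $f(n)$ with $f(n)s$. Thus $t^kLt^{-k}$ consists of the pairs $(f,0)$ with $f$ supported at $k$. In particular, it commutes with $L$ when $k\ne0$, and $t$ together with any generating set of $L$ generates $L\wr\z$.

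\begin{lemma}
Let $D$ be a finite group, $G=\z\wr\z$ and $H=(\z\times D)\wr\z$. For suitable finite generating sets and a suitable identification of the sets $G$ and $H$,
$$
d_H\le d_G\le 2d_H .
$$
\end{lemma}
{\bf Proof.}
Write $D=\{x_0,\dots,x_{m-1}\}$ with $x_0=e$. Identify the integer $mq+r$, where $0\le r<m$, with $(q,x_r)\in\z\times D$. The identity elements correspond, so $G$ and $H$ now consist of the same pairs $(f,n)$. Generate $G$ by $t^{\pm1}$ and $\{-m,\dots,m\}$, and generate $H$ by $t^{\pm1}$ and $\{-1,0,1\}\times D$.

The two Cayley graphs have the same $t$-edges. Every other edge changes only the value $f(n)$, say from $a$ to $b$. Such a change is an edge
$$
\text{of $G$ iff } |a-b|\le m,
\qquad
\text{of $H$ iff } \bigl|\lfloor a/m\rfloor-\lfloor b/m\rfloor\bigr|\le1 .
$$
The first condition implies the second, and the second implies $|a-b|<2m$. So every edge of $G$ is an edge of $H$, and the ends of every edge of $H$ are at distance at most $2$ in $G$. \hfill$\Box$

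\begin{proposition}
There are finitely generated groups $G$ and $H$, bi-Lipschitz equivalent and hence quasi-isometric, such that
\begin{enumerate}
\item $G$ is solvable, while no finite-index subgroup of $H$ is solvable;
\item $G$ is torsion-free, while no finite-index subgroup of $H$ is torsion-free.
\end{enumerate}
\end{proposition}
{\bf Proof.}
Take the groups of Lemma 1 with $D=A_5$. The group $G$ is an extension of the torsion-free abelian group $\bigoplus_{\z}\z$ by $\z$, so it is metabelian and torsion-free.

Any finite-index subgroup of $H$ contains a normal subgroup $N$ of finite index in $H$, and $t^k\in N$ for some $k\ge1$. For all $x,y\in D$,
$$
[x,y]\equiv[x,t^kyt^{-k}]=e \pmod N. \eqno(*)
$$
Hence $N\supseteq[D,D]=A_5$. A group containing $A_5$ is neither solvable nor torsion-free. \hfill$\Box$

\begin{rem}
If only assertion 1 is required, the two groups can be chosen with isomorphic Cayley graphs.
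\end{rem}
{\bf Proof.}
Take $L\wr\z$ for $L=\z/60$ and for $L=A_5$, generated by $t^{\pm1}$ and all of $L$. In both graphs an edge either changes $n$ by $1$ or changes $f(n)$ arbitrarily. So any bijection $\z/60\to A_5$ sending $0$ to $e$ induces an isomorphism of the graphs. The first group is metabelian, and the computation $(*)$ shows that every finite-index subgroup of the second contains $A_5$. \hfill$\Box$

\begin{thebibliography}{9}
\bibitem{Du} V. Dumoncel, {\it Quasi-isometric rigidity for lamplighters with lamps of polynomial growth}, arXiv:2502.01849.

\bibitem{Dy} A. Dyubina, {\it Instability of the virtual solvability and the property of being virtually torsion-free for quasi-isometric groups}, Internat. Math. Res. Notices 2000, no.~21, 1097--1101; arXiv:math/9911099.

\bibitem{Ge} A. Genevois, {\it An illustrated introduction to the coarse topology of lamplighters}, arXiv:2509.18941.

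\bibitem{Gro} M. Gromov, {\it Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--78.

\bibitem{Gru} K. W. Gruenberg, {\it Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) 7 (1957), 29--62.
\end{thebibliography}

\end{document}
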